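\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\src}{\lambda^{\Box}_{\M}}
\newcommand{\tgt}{\lambda^{!}_{\M}}
\newcommand{\tr}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\cs}{\triangleright}
\newcommand{\case}[2]{\mathbf{case}\ #1\ \mathbf{of}\ #2}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Tm}{\mathrm{Tm}}
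\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\sqsupseteq}

\title{A Fully Complete Linear-logical Reconstruction\\ of Intuitionistic Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Girard translation for intuitionistic S4, which Fukuda and Yoshimizu showed to preserve typing and reduction, is \emph{fully complete}. It is a bijection on proofs, where modal proofs are taken modulo the commutative call-by-name $\beta\eta$-theory. The theorem holds for every preordered monoid of necessity modalities, so it covers K, T and K4 as well as S4. It allows all propositional connectives and arbitrary further axioms and equations, and it remains true when the target is full classical linear logic with the corresponding exponentials. We also prove that the two modalities of the S4 target cannot be independent: if they are, no interpretation of $\Box$ by a formula extends the Girard translation soundly and conservatively.
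\end{abstract}

\section{Introduction}

Girard's decomposition of implication as ${!A}\lo B$ places intuitionistic logic inside linear logic~\cite{Girard}. The accuracy of such a translation can be measured at three levels. It is \emph{sound} if it preserves provability, and \emph{conservative} if it reflects provability. It is \emph{fully complete} if it induces a bijection on proofs modulo equality: every linear proof of a translated judgment equals a translated proof (\emph{fullness}), and distinct proofs stay distinct (\emph{faithfulness}). For the simply typed $\lambda$-calculus, a proof of full completeness was given by Hasegawa~\cite{HasGirard}.

Fukuda and Yoshimizu~\cite{FY} carried the translation over to the $(\Box,\supset)$-fragment of intuitionistic S4 (IS4). Their target has a second exponential, written $\boxdot$ here, which is stronger than `$!$'. Their main theorems state that the translation is sound, and that it maps the calculus $\lambda^{\Box}$ of Pfenning and Davies~\cite{PD} into a linear calculus $\lambda^{\boxdot}$, preserving types and reductions. They do not prove a converse, and they leave K, T and K4 for future work.

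In this paper we prove that their translation is fully complete (Theorem~\ref{thm:main}). The theorem also enlarges the setting in four ways. The modalities may form any preordered monoid. The source may have conjunction, disjunction and their units. It may be extended by any constants and equations, including ones that destroy normalization. Finally, the target may have all the propositional linear connectives and may be classical.

The difficulty is that $\Box$, unlike implication, is eliminated by pattern matching. A linear function commutes with pattern matching in its argument, whereas a call-by-name function does not. Hence erasing `$!$', which proves faithfulness in the simply typed case, no longer respects equality. We therefore treat pattern matching as a family of commuting algebraic operations. Predicates closed under these operations give fullness, and the algebras for them give a model that proves faithfulness.

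We also strengthen the negative result of~\cite{FY}. There, three candidate interpretations of $\Box$ are rejected in a linear logic with two unrelated modalities. We rule out every candidate (Theorem~\ref{thm:nogo}).

Section~\ref{sec:prelim} introduces the modal calculi. Section~\ref{sec:linear} states the impossibility theorem and defines the linear calculi. Section~\ref{sec:translation} gives the translation and the main theorem, whose two halves are proved in Sections~\ref{sec:full} and~\ref{sec:faithful}. Section~\ref{sec:related} compares the results with earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We present the dual-context calculi for necessity in a form that treats them all at once.

\subsection{Grades and contexts}

Fix a monoid $\M$ with unit $e$, and a preorder $\le$ on it for which multiplication is monotone in both arguments. Its elements are called \emph{grades}.

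A \emph{context} $\Gamma$ is a finite set of declarations $x:_S A$ of distinct variables, where $S\subseteq\M$ is nonempty and downward closed. Informally, $S$ lists the modal depths at which $x$ may be used. We write $x:_m A$ when $S=\{s\mid s\le m\}$.

The \emph{shift} $\Gamma^m$ replaces each $S$ by $\{s\mid ms\in S\}$ and deletes the declarations whose set becomes empty. We write $\Gamma'\ext\Gamma$ if, for each $x:_S A$ in $\Gamma$, the context $\Gamma'$ contains $x:_{S'}A$ with $S'\supseteq S$. The definitions give
\begin{equation}\label{eq:shift}
\Gamma^e=\Gamma,\qquad (\Gamma^m)^n=\Gamma^{mn},\qquad
\Gamma'\ext\Gamma\Rightarrow\Gamma'^{\,m}\ext\Gamma^m,\qquad
s\le m\Rightarrow\Gamma^s\ext\Gamma^m .
\end{equation}

\subsection{Typed $\lambda$-calculus for graded necessity}

\begin{figure}[t]
\hrule\smallskip
\textbf{Syntactic category}
\[
A,B::=p\mid A\supset B\mid A\wedge B\mid\mathbf t\mid P
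\qquad\qquad
P::=\Box_mA\mid A_1\vee A_2\mid\mathbf f
\]
\textbf{Typing rule} (with the usual rules for $MN$, $\langle M,N\rangle$, $\pi_jM$ and $\langle\rangle$)
\begin{gather*}
\frac{(x:_SA)\in\Gamma\quad e\in S}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x:_eA\vdash M:B}{\Gamma\vdash\lambda x.M:A\supset B}\qquad
\frac{\Gamma^{m_i}\vdash M:A_i}{\Gamma\vdash c_iM:P}\\[4pt]
\frac{\Gamma\vdash L:P\qquad \Gamma,x_i:_{m_i}A_i\vdash N_i:B\ \text{ for each }i}{\Gamma\vdash L\cs(x_i.N_i)_i:B}
\end{gather*}
\textbf{Equation} (with the usual $\beta$- and $\eta$-laws for $\supset$, $\wedge$ and $\mathbf t$)
\begin{align*}
(\beta_P)&& (c_jM)\cs(x_i.N_i)_i&=N_j[x_j:=M]\\
(\eta_P)&& L\cs(x_i.c_ix_i)_i&=L\\
(\mathrm{app})&& (L\cs(x_i.N_i)_i)\,M&=L\cs(x_i.N_iM)_i\\
(\mathrm{proj})&& \pi_j(L\cs(x_i.N_i)_i)&=L\cs(x_i.\pi_jN_i)_i\\
(\mathrm{assoc})&& (L\cs(x_i.M_i)_i)\cs(x'_j.N_j)_j&=L\cs(x_i.\,M_i\cs(x'_j.N_j)_j)_i\\
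(\mathrm{exch})&& L\cs(x_i.\,L'\cs(x'_j.N_{ij})_j)_i&=L'\cs(x'_j.\,L\cs(x_i.N_{ij})_i)_j
\end{align*}
\hrule
\caption{Definition of $\src$. No equation may capture or free a variable.}\label{fig:source}
\end{figure}

The \emph{source calculus} $\src$ is given in Figure~\ref{fig:source}. Each \emph{positive} type $P$ has finitely many constructors $c_i$, each with a grade $m_i$ and an argument type $A_i$:
\begin{itemize}
\item $\Box_mA$ has one constructor $\Box_m$, of grade $m$ and argument type $A$;
\item $A_1\vee A_2$ has constructors $\inj_1,\inj_2$, of grade $e$ and argument types $A_1,A_2$;
\item falsity $\mathbf f$ has none.
\end{itemize}
The term $L\cs(x_i.N_i)_i$ is case analysis on $L$. For $P=\Box_mA$ it is $\mathbf{let}\ \Box_mx=L\ \mathbf{in}\ N$. Terms carry type annotations, which we omit.

A \emph{fragment} is a selection of connectives that includes $\supset$, where each $\Box_m$ counts as a connective. A \emph{theory} over a fragment is a set of typed constants together with a set of equations between closed terms. Both are available in every context. \emph{Equality} is the least typed congruence containing Figure~\ref{fig:source} and the theory. \emph{Reduction} $\leadsto$ is the compatible closure of the $\beta$-laws, read from left to right.

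A \emph{substitution} $\sigma:\Gamma\to\Delta$ assigns to each $x:_SA$ in $\Delta$ a term $\sigma(x)$ such that $\Gamma^s\vdash\sigma(x):A$ for all $s\in S$. Two substitutions are equal if their components are equal in all these contexts. By \eqref{eq:shift}, it suffices to consider $s=m$ for a declaration $x:_mA$, and $\sigma$ restricts to a substitution $\Gamma^m\to\Delta^m$. Induction on derivations then shows that typing and equality are preserved by weakening along $\ext$ and by $M\mapsto M\sigma$, and that equal substitutions give equal results.

\begin{example}\label{ex:logics}
Take the fragment with a single modality $\Box=\Box_b$. Call a variable \emph{ordinary} if it is declared at $e$, and \emph{modal} if it is declared at $b$. In the four cases below, the shift by $b$ deletes the ordinary variables.
\begin{center}
\begin{tabular}{llll}
logic & monoid & order & after the shift, a modal variable is\\\hline
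K & $(\mathbb N,+)$, $b=1$ & discrete & ordinary\\
T & $(\mathbb N,+)$, $b=1$ & usual & ordinary\\
K4 & $\{e,b\}$, $bb=b$ & discrete & both ordinary and modal\\
S4 & $\{e,b\}$, $bb=b$ & $e\le b$ & modal
\end{tabular}
\end{center}
A modal variable can be used directly just when $e\le b$, that is, in T and S4. These are the typing rules of Kavvos~\cite{Kavvos}, with one name for the two copies of a variable in his K4 calculus. The $(\Box,\supset)$-fragment of the last row is $\lambda^{\Box}$.
\end{example}

\begin{remark}
An equation with a free variable $x:_mA$ can be closed by putting both sides under $\lambda z.\,z\cs(x.-)$, or under $\lambda x$ if $m=e$. Thus theories can express open equations of this kind. They can also express any axiomatic extension, such as L\"ob's axiom, and the arithmetic and fixed-point constants of a staged PCF.
\end{remark}

\section{Linear logics for necessity}\label{sec:linear}

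\subsection{Independent modalities do not suffice}

Let $\mathrm{ILL}^{\Box}$ be the sequent calculus of intuitionistic linear logic, with connectives $\lo$, $\otimes$, $1$, $\with$, $\top$, $\oplus$, $0$ and $!$, extended by the rules
\[
\frac{\Sigma,A\vdash B}{\Sigma,\Box A\vdash B}\qquad\qquad
\frac{\Box\Sigma\vdash A}{\Box\Sigma\vdash\Box A}\,.
\]
Let $\mathrm{ILL}^{\Box}_{\mathrm{wc}}$ also have weakening and contraction for formulae $\Box A$. In both systems the right rule for `$!$' requires a context of $!$-formulae. Any formula $\Phi(X)$, possibly with atoms other than $X$, determines a translation
\[
p^\Phi=p,\qquad (A\supset B)^\Phi={!A^\Phi}\lo B^\Phi,\qquad (\Box A)^\Phi=\Phi(A^\Phi).
\]
The candidates rejected in~\cite{FY} are $\Box X$, ${!\Box X}$ and $\Box{!X}$, in a fragment of $\mathrm{ILL}^{\Box}$.

\begin{theorem}[Impossibility]\label{thm:nogo}
Let the target be $\mathrm{ILL}^{\Box}$ or $\mathrm{ILL}^{\Box}_{\mathrm{wc}}$, and let $\Phi$ be any formula. If $A^\Phi$ is provable for every $(\Box,\supset)$-theorem $A$ of $\mathrm{IS4}$, then $D^\Phi$ is provable for some $(\Box,\supset)$-formula $D$ that is not even a theorem of classical $\mathrm{S4}$.
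\end{theorem}

The proof is in Appendix~\ref{app:nogo}. It builds an algebra of sequences in which the two modalities take turns in looking one step ahead. The formula $\Phi$ sees only finitely many steps, and this forces it to validate a bounded-depth axiom.

\subsection{Linear $\lambda$-calculus with graded exponentials}

\begin{figure}[t]
\hrule\smallskip
\textbf{Syntactic category}\quad Types are atoms $p$, the type $\bot$, and the following.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
negative type & eliminators $d$ & positive type & patterns $u$\\\hline
$A\lo B$ & $z\,y$ & $A_1\otimes A_2$ & $y_1\otimes y_2$\\
$A_1\with A_2$ & $\pi_1z$, $\pi_2z$ & $1$ & $*$\\
$\top$ & none & $A_1\oplus A_2$ & $\inj_1y$, $\inj_2y$\\
&& $0$ & none\\
&& $!_mA$ & $!_mx$
\end{tabular}
\end{center}
\textbf{Typing rule} (with the usual rules for $\lo,\with,\top$ and introductions for $\otimes,1,\oplus$)
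\begin{gather*}
\frac{}{\Gamma;y:A\vdash y:A}\qquad
\frac{(x:_SA)\in\Gamma\quad e\in S}{\Gamma;\emptyset\vdash x:A}\qquad
\frac{\Gamma^m;\emptyset\vdash M:A}{\Gamma;\emptyset\vdash{!_mM}:{!_mA}}\qquad
\frac{\Gamma;\Sigma\vdash M:\neg\neg A}{\Gamma;\Sigma\vdash\C M:A}\\[4pt]
\frac{\Gamma;\Sigma\vdash M:A\qquad\Gamma,\Gamma_u;\Sigma',\Sigma_u\vdash N_u:B\ \text{ for each pattern $u$ of the positive type $A$}}{\Gamma;\Sigma,\Sigma'\vdash\case{M}{(u\Rightarrow N_u)_u}:B}
\end{gather*}
\textbf{Equation} (with the usual $\beta$- and $\eta$-laws for $\lo$, $\with$ and $\top$)
\begin{align*}
(\beta_+)&& \case{u'\theta}{(u\Rightarrow N_u)_u}&=N_{u'}\theta&&\text{($\theta$ instantiates the pattern $u'$)}\\
(\eta_+)&& \case{M}{(u\Rightarrow N[z:=u])_u}&=N[z:=M]&&\text{($z$ a linear variable of $N$)}\\
(\C_1)&& N(\C M)&=MN&&\text{($N:\neg A$)}\\
(\C_2)&& \C(\lambda k.\,kM)&=M
\end{align*}
\hrule
\caption{Definition of $\tgt$.}\label{fig:target}
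\end{figure}

The \emph{target calculus} $\tgt$ is given in Figure~\ref{fig:target}. We write `$!$' for $!_e$ and $\neg A$ for $A\lo\bot$. In a judgment $\Gamma;\Sigma\vdash M:A$, the context $\Gamma$ is graded as before and $\Sigma$ is linear. The rules not displayed share $\Gamma$ among their premises. A pattern $u$ binds contexts $\Gamma_u;\Sigma_u$: the pattern $!_mx$ binds $x:_mA$, and the other patterns, called \emph{linear}, bind only linear variables. Terms are annotated so that they determine their derivations. In particular, $\langle\rangle$ and the empty case record the linear variables they absorb.

Substitutions for graded variables are defined as in the source, using terms with no free linear variables. So are equality and reduction. A \emph{fragment} is a selection of connectives. The operator $\C$ and its equations, taken from Hasegawa~\cite{HasCLL}, are present when $\bot$ is. They make $A\to\neg\neg A$ invertible, so the remaining classical connectives are definable by duality.

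For the S4 monoid, the fragment $(\lo,!_e,!_b)$ has exactly the terms, typing rules and reductions of $\lambda^{\boxdot}$ in~\cite{FY}, with ${\boxdot}={!_b}$. Its equations are those of Barber's dual intuitionistic linear logic~\cite{Barber}, imposed on both exponentials.

\section{The translation on proofs}\label{sec:translation}

Types are translated by
\begin{gather*}
\tr p=p,\qquad \tr{A\supset B}={!\tr A}\lo\tr B,\qquad \tr{A\wedge B}=\tr A\with\tr B,\qquad \tr{\mathbf t}=\top,\\
\tr{\Box_mA}={!_m\tr A},\qquad \tr{A\vee B}={!\tr A}\oplus{!\tr B},\qquad \tr{\mathbf f}=0,
\end{gather*}
and contexts are translated type by type. For each positive source type $P$ we define constructors and case analysis for $\tr P$ in the target:
\[
\begin{array}{lll}
\Box_mA:& \bar c\,N={!_mN},& W\cs(x.N)=\case{W}{({!_mx}\Rightarrow N)},\\[2pt]
A_1\vee A_2:& \bar c_iN=\inj_i(!N),& W\cs(x_i.N_i)_i=\case{W}{(\inj_iy\Rightarrow\case{y}{({!x_i}\Rightarrow N_i)})_i},\\[2pt]
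\mathbf f:&& W\cs()=\case{W}{()}.
\end{array}
\]
Here $W$ and the $N_i$ may have linear variables, and the result type is arbitrary.

A \emph{linear frame} is an expression $E[-]=\lambda\vec y.\,N[z:=-]$, where $z$ is a linear variable of $N$ and $\vec y$ may be empty.

\begin{lemma}[Derived equations]\label{lem:derived}\leavevmode
\begin{enumerate}
\item $(\bar c_jM)\cs(x_i.N_i)_i\leadsto^+N_j[x_j:=M]$.
\item $N[w:=W]=W\cs(x_i.N[w:=\bar c_ix_i])_i$ if $w:\tr P$ is a linear variable of $N$.
\item $E[W\cs(x_i.N_i)_i]=W\cs(x_i.E[N_i])_i$ if the linear frame $E$ captures no variable of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 takes one or two $(\beta_+)$-steps. Item 2 is $(\eta_+)$, followed for disjunction by $(\eta_+)$ in each branch. For item 3, apply item 2 to $E[w\cs(x_i.N_i)_i]$ and simplify the branches by item 1.
\end{proof}

\begin{definition}[Translation]
The translation of terms fixes variables, constants and $\langle\rangle$, commutes with pairs and projections, and satisfies
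\begin{align*}
\tr{\lambda x.M}&=\lambda y.\,\case{y}{({!x}\Rightarrow\tr M)},&\tr{MN}&=\tr M\,(!\tr N),\\
\tr{c_iM}&=\bar c_i\tr M,&\tr{L\cs(x_i.N_i)_i}&=\tr L\cs(x_i.\tr{N_i})_i.
\end{align*}
The \emph{translated theory} has a constant of type $\tr A$ for each constant of type $A$, and an equation $\tr M=\tr N$ for each equation $M=N$. They are available in all contexts $\Gamma;\emptyset$.
\end{definition}

On $\lambda^{\Box}$ this is the translation of~\cite{FY}, and the first two items below are then the embedding theorem of that paper.

\begin{theorem}[Embedding]\label{thm:embedding}\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash M:A$, then $\tr\Gamma;\emptyset\vdash\tr M:\tr A$.
\item If $M\leadsto N$, then $\tr M\leadsto^+\tr N$.
\item If $M=N$, then $\tr M=\tr N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 follows by induction, since $\tr{\Gamma^m}=\tr\Gamma^m$. The translation commutes with substitution. Hence item 2 follows from Lemma~\ref{lem:derived}.1 for $(\beta_P)$, and takes two steps for functions and one for pairs.

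For item 3, the $\eta$-law for $\supset$ becomes $\lambda y.\,\case{y}{({!x}\Rightarrow\tr M(!x))}=\lambda y.\tr My=\tr M$. Those for $\wedge$ and $\mathbf t$ become the $\eta$-laws for $\with$ and $\top$. The law $(\eta_P)$ is Lemma~\ref{lem:derived}.2 with $N=w$. The laws (app), (proj) and (assoc) are instances of Lemma~\ref{lem:derived}.3. For (exch), apply Lemma~\ref{lem:derived}.2 to $\tr L\cs(x_i.\,w\cs(x'_j.\tr{N_{ij}})_j)_i$ with $W=\tr{L'}$, and then use Lemma~\ref{lem:derived}.1.
\end{proof}

\begin{theorem}[Full completeness]\label{thm:main}
Take any preordered monoid $\M$, any fragment of $\src$ and any theory over it. Take any fragment of $\tgt$ that contains the connectives used by the translation, equipped with the translated theory. Then, for all $\Gamma$ and $A$, the translation is a bijection
\[
\{M\mid\Gamma\vdash M:A\}/{=}\ \longrightarrow\ \{N\mid\tr\Gamma;\emptyset\vdash N:\tr A\}/{=}.
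\]
\end{theorem}
\begin{proof}
The map is well defined by Theorem~\ref{thm:embedding}. It is surjective by Theorem~\ref{thm:full} and injective by Theorem~\ref{thm:faithful}.
\end{proof}

\begin{corollary}
The translation of $\lambda^{\Box}$ into $\lambda^{\boxdot}$ is conservative and fully complete. So are its analogues for $\mathrm K$, $\mathrm T$ and $\mathrm{K4}$. All four remain so when the target is extended to classical linear logic with additives and units.
\end{corollary}

\begin{remark}
The theorem shows that Figure~\ref{fig:source} axiomatizes exactly the equality that linear logic induces on modal proofs. This equality does not allow an unused elimination to be dropped. For example, $z\cs(x.x')\neq x'$ in the context $z:_e\Box_mp,\ x':_eq$ and the empty theory. To see this, interpret the target in pointed sets, with every $!_m$ adjoining a new base point. The left side is the base point whenever $z$ is, and the right side need not be. Stronger equalities, such as the full extensionality laws for $\Box$ and $\vee$, can be imposed through the theory, and Theorem~\ref{thm:main} then applies to them.
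\end{remark}

\section{Fullness}\label{sec:full}

We fix the data of Theorem~\ref{thm:main} and define two logical predicates for each target type, one on its terms and one on its continuations. If the target fragment lacks $\bot$, omit throughout the predicates $\QQ$, condition (G$-$), and the statements about them or about $\C$.

\subsection{Saturated predicates}

In this section $\Gamma$ ranges over source contexts. A term \emph{over} $\Gamma$ is a target term with graded context $\tr\Gamma$, taken modulo equality. An \emph{element} is such a term with no free linear variables.

\begin{definition}[Saturation]
A \emph{predicate} $X$ on a target type assigns to each $\Gamma$ a set $X(\Gamma)$ of elements of that type over $\Gamma$, and is closed under weakening along $\ext$ and bijective renaming. It is \emph{saturated} if
\[
\Gamma\vdash L:P\ \text{ and }\ a_i\in X(\Gamma,x_i:_{m_i}A_i)\text{ for all }i
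\quad\text{imply}\quad \tr L\cs(x_i.a_i)_i\in X(\Gamma).
\]
We write $\cl\,X$ for the closure of $X$ under this rule, and call the members of $X$ its \emph{generators}.
\end{definition}

For example, $\Def_A(\Gamma)=\{\tr M\mid\Gamma\vdash M:A\}$ is a saturated predicate on $\tr A$.

\begin{lemma}[Reduction to generators]\label{lem:gen}
Let $E$ be a linear frame over $\Gamma$ and let $Y$ be saturated. If $E[a]\in Y(\Gamma')$ for all $\Gamma'\ext\Gamma$ and $a\in X(\Gamma')$, then the same holds for all $a\in(\cl\,X)(\Gamma')$.
\end{lemma}
\begin{proof}
Induct on the construction of $a$, using Lemma~\ref{lem:derived}.3.
\end{proof}

\begin{definition}[Logical predicates]
We define a predicate $\PP_B$ on $B$ and a predicate $\QQ_B$ on $\neg B$ for each target type $B$. Suppose they are given for $A_1,\dots,A_n$ and $B$. A term $M:B$ over $\Gamma$ with linear variables $y_1:A_1,\dots,y_n:A_n$ is \emph{good} if the following hold for all $\Gamma'\ext\Gamma$, where $M[\vec a]$ substitutes the listed $a_i$ for the $y_i$.
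\begin{description}
\item[(G$+$)] If $a_i\in\PP_{A_i}(\Gamma')$ for all $i$, then $M[\vec a]\in\PP_B(\Gamma')$.
\item[(G$-$)] For each $j$, if $a_i\in\PP_{A_i}(\Gamma')$ for all $i\ne j$ and $k\in\QQ_B(\Gamma')$, then $\lambda y_j.\,k(M[\vec a])\in\QQ_{A_j}(\Gamma')$.
\end{description}
The predicates are defined by induction on $B$, starting with $\bot$:
\[
\begin{array}{l|l|l}
B&\PP_B&\QQ_B\\\hline
\bot&\text{all elements}&\cl\{\lambda y.y\}\\
p&\Def_p&\text{all elements}\\
\text{negative}&\{a\mid\text{every }d[z:=a]\text{ is good}\}&\cl\{\lambda z.\,k(d[\vec b])\mid \vec b\in\PP,\ k\in\QQ\}\\
\otimes,1,\oplus,0&\cl\{u[\vec b]\mid\vec b\in\PP\}&\{k\mid\text{every }k\,u\text{ is good}\}\\
{!_mA}&\cl\bigl(\Gamma\mapsto\{{!_ma}\mid a\in\PP_A(\Gamma^m)\}\bigr)&\text{all elements}
\end{array}
\]
Here $d$ and $u$ range over the eliminators and patterns of $B$. The elements $\vec b$ replace the variables of $u$, or those of $d$ other than $z$. Unindexed $\PP$ and $\QQ$ are taken at the appropriate immediate subformulae of $B$.
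\end{definition}

All these predicates are saturated. Only the two clauses that mention goodness need an argument. Suppose the predicates at the types involved are saturated, and the $N_i$ are good over $\Gamma,x_i:_{m_i}A_i$. Then $\tr L\cs(x_i.N_i)_i$ is good over $\Gamma$: (G$+$) follows from saturation, and (G$-$) from saturation and Lemma~\ref{lem:derived}.3 for the frame $\lambda y_j.\,k(-)$. Now apply Lemma~\ref{lem:derived}.3 to the frames $d[z:=-]$ and $(-)\,u$.

\begin{lemma}[Good terms]\label{lem:good}\leavevmode
\begin{enumerate}
\item Linear variables are good, and an element of $B$ is good if and only if it lies in $\PP_B$. If $M$ and $N$ are good and $y$ is a linear variable of $M$, then $M[y:=N]$ is good.
\item For an element $k$ of $\neg A$, the term $k\,y$ is good if and only if $k\in\QQ_A$. That is, $\PP_{\neg A}=\QQ_A$.
\item Eliminators and linear patterns are good.
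\item A term $M$ of negative type is good if every $d[z:=M]$ is good.
\item Let $N$ be a term over $\Gamma$ with a linear variable $z$ of positive type $B$. If $B$ is not an exponential, then $N$ is good provided every $N[z:=u]$ is good. If $B={!_mA}$, then $N$ is good provided $N[z:={!_mb}]$ is good over $\Gamma'$ for all $\Gamma'\ext\Gamma$ and $b\in\PP_A(\Gamma'^{\,m})$.
\item The term $\C z$, with linear variable $z:\neg\neg A$, is good.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first two claims are immediate, using $\lambda y.ky=k$. For $M[y:=N]$, condition (G$+$), and (G$-$) at a variable of $M$, follow from the same conditions for $M$, because $N[\vec a]\in\PP$. For (G$-$) at a variable of $N$, note that $k'=\lambda y.\,k(M[\vec a])$ lies in $\QQ$ by (G$-$) for $M$. Then apply (G$-$) for $N$ to $k'$.

2. Condition (G$+$) is trivial. Condition (G$-$) asks that $\lambda y.\,h(ky)\in\QQ_A$ for all $h\in\QQ_\bot$. By Lemma~\ref{lem:gen} this is equivalent to the case where $h$ is the identity.

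3. For an eliminator, (G$+$), and (G$-$) at its argument variable, hold by the definition of $\PP_B$, while (G$-$) at $z$ produces a generator of $\QQ_B$. For a pattern $u$, (G$+$) produces a generator of $\PP_B$. If $k\in\QQ_B$, then $k\,u$ is good, and its condition (G$-$) for the identity continuation is the required condition for $u$.

4. For (G$+$), each $d[z:=M[\vec a]]$ is good by item 1, so $M[\vec a]\in\PP_B$. For (G$-$), Lemma~\ref{lem:gen} lets us assume $k=\lambda z.\,k'(d[\vec b])$. The claim is then (G$-$) for $d[z:=M]$, with arguments $\vec a,\vec b$ and continuation $k'$.

5. For (G$+$), and for (G$-$) at a variable other than $z$, Lemma~\ref{lem:gen} lets us assume that $z$ is replaced by a generator of $\PP_B$. The hypothesis then applies. For (G$-$) at $z$ we need $k'=\lambda z.\,k(N[\vec a])\in\QQ_B$. This is trivial for an exponential. Otherwise $k'u=k(N[z:=u][\vec a])$ is good by items 1 and 2, as required.

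6. By item 2, $\PP_{\neg\neg A}=\QQ_{\neg A}$, whose generators are $\lambda k.\,h(ka)$ with $a\in\PP_A$ and $h\in\QQ_\bot$. Two uses of Lemma~\ref{lem:gen} reduce (G$+$) to $\C(\lambda k.\,ka)\in\PP_A$, which holds by $(\C_2)$. For (G$-$), let $k\in\QQ_A=\PP_{\neg A}$. By $(\C_1)$ we have $\lambda z.\,k(\C z)=\lambda z.\,(\lambda y.y)(zk)$, which is a generator of $\QQ_{\neg\neg A}$.
\end{proof}

\subsection{Definability}

\begin{lemma}[Translated types]\label{lem:def}
$\PP_{\tr A}=\Def_A$ for every source type $A$.
\end{lemma}
\begin{proof}
We induct on the type. The atomic case is the definition. The cases of $\wedge$ and $\mathbf t$ follow from their $\eta$-laws.

Consider $A\supset B$. Since $\QQ_{!\tr A}$ contains all elements, (G$-$) holds for every term $a\,y$ with $y:{!\tr A}$. By Lemma~\ref{lem:gen} and the induction hypothesis, $a\in\PP_{\tr{A\supset B}}(\Gamma)$ if and only if
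\[
a\,(!\tr N)\in\Def_B(\Gamma')\quad\text{whenever }\Gamma'\ext\Gamma\text{ and }\Gamma'\vdash N:A .
\]
Every $a=\tr M$ satisfies this. Conversely, take $\Gamma'=\Gamma,x:_eA$ and $N=x$, so that $a(!x)=\tr M$ for some $M$. Then $a=\lambda y.\,\case{y}{({!x}\Rightarrow a(!x))}=\tr{\lambda x.M}$.

For a positive type $P$, the induction hypothesis shows that $\PP_{\tr P}$ is the closure of the elements $\tr{c_iM}$. For disjunction this also uses Lemma~\ref{lem:gen}, with the frames $\inj_i(-)$. This closure is contained in the saturated predicate $\Def_P$. It contains every $\tr L$, because $\tr L=\tr L\cs(x_i.\tr{c_ix_i})_i$.
\end{proof}

\begin{lemma}[Fundamental lemma]\label{lem:fund}
Let $\Delta;\Sigma\vdash M:B$ be any target term. Let $\theta:\tr\Gamma\to\Delta$ be a substitution with $\theta(x)\in\PP_A(\Gamma^s)$ for all $x:_SA$ in $\Delta$ and $s\in S$. Then $M\theta$ is good over $\Gamma$.
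\end{lemma}
\begin{proof}
We induct on $M$, for all $\Gamma$ and $\theta$ at once. Item numbers refer to Lemma~\ref{lem:good}.

Linear variables are covered by item 1, graded variables by the hypothesis with $s=e$, and constants by Lemma~\ref{lem:def}. Application, projection, the introductions of $\otimes,1,\oplus$, and $\C$ are covered by items 1, 3 and 6. Abstraction, pairing and $\langle\rangle$ are covered by item 4 and the $\beta$-laws.

Let $M={!_mN}$ with $N:A$. Since $(\Gamma^m)^s=\Gamma^{ms}$, the restriction $\theta:\tr{\Gamma^m}\to\Delta^m$ again satisfies the hypothesis. So $N\theta\in\PP_A(\Gamma^m)$, and $M\theta$ is a generator of $\PP_{!_mA}$.

Let $M=\case{M'}{(u\Rightarrow N_u)_u}$. By item 1 it suffices to show that $\case{z}{(u\Rightarrow N_u\theta)_u}$ is good, and we use item 5 with $(\beta_+)$. For linear patterns, each $N_u\theta$ is good by induction. For $u={!_mx}$, take $\Gamma'\ext\Gamma$ and $b\in\PP_A(\Gamma'^{\,m})$. By \eqref{eq:shift}, $b\in\PP_A(\Gamma'^{\,s})$ for all $s\le m$. Hence the induction hypothesis applies to $N_u$ over $\Gamma'$, with $\theta$ extended by $x\mapsto b$.
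\end{proof}

\begin{theorem}[Fullness]\label{thm:full}
If $\tr\Gamma;\emptyset\vdash N:\tr A$, then $N=\tr M$ for some $\Gamma\vdash M:A$.
\end{theorem}
\begin{proof}
If $x:_SB$ is in $\Gamma$ and $s\in S$, then $\Gamma^s\vdash x:B$. So by Lemma~\ref{lem:def} the identity substitution satisfies the hypothesis of Lemma~\ref{lem:fund}. Therefore $N\in\PP_{\tr A}(\Gamma)=\Def_A(\Gamma)$.
\end{proof}

\section{Faithfulness}\label{sec:faithful}

From the given source fragment and theory we build a model of the whole of $\tgt$, in which $M$ can be read back from the denotation of $\tr M$. This proves faithfulness for all target fragments at once.

\subsection{Algebras for case analysis}

Let $\mathbf C$ be the category of source contexts and substitutions modulo equality, and let $\mathbf V$ be the category of presheaves on $\mathbf C$. The source terms of type $A$, modulo equality, form a presheaf $\Tm_A$. Each shift is an endofunctor of $\mathbf C$, so we can define $R_m:\mathbf V\to\mathbf V$ by $(R_mX)(\Gamma)=X(\Gamma^m)$.

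For a constructor $c_i$ put $V_i=R_{m_i}\Tm_{A_i}$. The context $\Gamma,x_i:_{m_i}A_i$ represents $\mathbf C(-,\Gamma)\times V_i$. Hence, by the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
X^{V_i}(\Gamma)\cong X(\Gamma,x_i:_{m_i}A_i),\qquad\text{and likewise}\qquad X^{\Tm_A}(\Gamma)\cong X(\Gamma,x:_eA).
\end{equation}

\begin{definition}[Case algebra]
A \emph{case algebra} is a presheaf $X$ with a morphism
\[
{\cs}:\Tm_P\times\textstyle\prod_iX^{V_i}\to X
\]
for each positive source type $P$, satisfying $(\beta_P)$, (assoc) and (exch). In these laws the branches $N_i$, $N_j$, $N_{ij}$ now range over $X$, via \eqref{eq:yoneda}, and substitution is the presheaf action. We write $\mathbf A$ for the category of case algebras and maps preserving $\cs$.
\end{definition}

Each $\Tm_A$ is a case algebra. By \eqref{eq:yoneda}, case algebras are the models of a finitary equational theory that has one sort for each context and extends the theory of presheaves. So $\mathbf A$ is complete, cocomplete and monadic over $\mathbf V$. Write $TW$ for the free algebra on $W$. Since $\cs$ is natural, every member of $TW$ is built from members of $W$ by finitely many uses of $\cs$.

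The three laws are equations in the internal language of $\mathbf V$. Hence, for an algebra $Y$ and a presheaf $V$, the exponential $Y^V$ is an algebra pointwise. Call a map $V\times X\to Y$ \emph{linear in} the algebra $X$ if it commutes with $\cs$ in that argument, or equivalently if its transpose $X\to Y^V$ is a homomorphism. Then every $g:V\times W\to Y$ has a unique extension
\[
g^\#:V\times TW\to Y
\]
that is linear in $TW$. Extending the unit $V\times W\to T(V\times W)$ gives a strength for $T$, whose axioms follow from this uniqueness.

\begin{lemma}[Commutativity]
The strong monad $T$ is commutative.
\end{lemma}
\begin{proof}
The two canonical maps $TV\times TW\to T(V\times W)$ extend the unit first in one argument and then in the other. Let $\delta$ be the one that treats $W$ last, so that $\delta$ is linear in $TW$. Omitting binders, we show $\delta(L\cs(\alpha_i)_i,\beta)=L\cs(\delta(\alpha_i,\beta))_i$ by induction on $\beta$. For a generator this holds by construction. For $\beta=L'\cs(\beta_j)_j$, linearity in $TW$, the induction hypothesis and (exch) give
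\[
\delta(L\cs(\alpha_i)_i,\beta)=L'\cs\bigl(L\cs(\delta(\alpha_i,\beta_j))_i\bigr)_j
=L\cs\bigl(L'\cs(\delta(\alpha_i,\beta_j))_j\bigr)_i=L\cs(\delta(\alpha_i,\beta))_i .
\]
Thus $\delta$ is linear in each argument, and by symmetry so is the other map. They agree on generators, so they are equal.
\end{proof}

\subsection{A classical model}

We use two standard constructions.

\begin{fact}[\cite{Kock,Keigher,Jacobs}]\label{fact:kock}
Let $T$ be a commutative monad on a complete cartesian closed category, with a cocomplete category of algebras. Then the category of algebras is symmetric monoidal closed, the free functor is strong symmetric monoidal, and $TV\lo Y$ is the pointwise algebra $Y^V$.
\end{fact}

\begin{fact}[\cite{Barr}]
Let $\mathbf A$ be symmetric monoidal closed, with unit $I$, finite limits, finite coproducts and terminal object $\top$. Then the Chu construction at $\top$, namely $\mathbf A\times\mathbf A^{\mathrm{op}}$, is $*$-autonomous. Its unit is $(I,\top)$, its dualizing object is $(\top,I)$, and
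\begin{align*}
(X,X')\otimes(Y,Y')&=\bigl(X\otimes Y,\ (X\lo Y')\times(Y\lo X')\bigr),\\
(X,X')\lo(Y,Y')&=\bigl((X\lo Y)\times(Y'\lo X'),\ X\otimes Y'\bigr).
\end{align*}
It has finite products and coproducts, and the first projection preserves them.
\end{fact}

Let $\mathbf K=\mathbf A\times\mathbf A^{\mathrm{op}}$. Put $FV=(TV,\top)$, and let $G(X,X')$ be the underlying presheaf of $X$. Then $F:\mathbf V\to\mathbf K$ is strong symmetric monoidal and left adjoint to $G$. We interpret target types by
\[
\sem p=(\Tm_p,\top),\qquad \sem{!_mA}=FR_mG\sem A,
\]
and by the structure of $\mathbf K$ for the other connectives.

\begin{lemma}[Denotation of translated types]\label{lem:types}
The first component of $\sem{\tr A}$ is isomorphic to the algebra $\Tm_A$.
\end{lemma}
\begin{proof}
We induct on the type; atoms are immediate. For $A\supset B$, the first component is $(T\Tm_A\lo\Tm_B)\times\top\cong\Tm_B^{\Tm_A}$. The transpose of application is a map $\Tm_{A\supset B}\to\Tm_B^{\Tm_A}$. It is a homomorphism by (app), and it is bijective by \eqref{eq:yoneda} and $\beta\eta$. Similarly, the projections give $\Tm_{A\wedge B}\cong\Tm_A\times\Tm_B$ by (proj) and $\beta\eta$, and $\Tm_{\mathbf t}$ is terminal.

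For a positive type $P$, the first component is $\coprod_iTV_i\cong T(\coprod_iV_i)$. So we must show that the maps $c_i:V_i\to\Tm_P$ exhibit $\Tm_P$ as the free algebra on $\coprod_iV_i$. Given maps $g_i:V_i\to Y$ into an algebra, put $h(L)=L\cs(x_i.g_i(x_i))_i$. This map is natural, and it is a homomorphism by (assoc). It satisfies $h(c_iM)=g_i(M)$ by $(\beta_P)$ and naturality of $g_i$. By $(\eta_P)$ it is the only homomorphism with this property.
\end{proof}

From now on we identify $G\sem{\tr A}$ with $\Tm_A$ along these isomorphisms.

\begin{definition}[Interpretation of terms]
For a graded target context $\Delta$, let $\sem\Delta(\Gamma)$ be the set of families
\[
\rho(x,s)\in G\sem A(\Gamma^s)\qquad(x:_SA\text{ in }\Delta,\ s\in S)
\]
such that, for $s'\le s$, the value $\rho(x,s')$ is the restriction of $\rho(x,s)$ along the weakening $\Gamma^{s'}\to\Gamma^s$. This defines a presheaf $\sem\Delta$. Define $\sh_m:\sem\Delta\to R_m\sem{\Delta^m}$ by $(\sh_m\rho)(x,s)=\rho(x,ms)$. A family for $x:_mA$ is determined by its value at $m$, so
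\begin{equation}\label{eq:ext}
\sem{\Delta,x:_mA}\cong\sem\Delta\times R_mG\sem A,\qquad
F\sem{\Delta,x:_mA}\cong F\sem\Delta\otimes\sem{!_mA}.
\end{equation}

A term $\Delta;\Sigma\vdash M:A$ denotes a map $\sem M:F\sem\Delta\otimes\sem\Sigma\to\sem A$, where $\sem\Sigma$ is the tensor product of the denotations of the types in $\Sigma$. When $\Sigma$ is empty, we write $M^\flat:\sem\Delta\to G\sem A$ for its transpose. A constant denotes its own class in $\Tm_A$, and
\[
x^\flat(\rho)=\rho(x,e),\qquad \sem{!_mM}=F\bigl(R_m(M^\flat)\circ\sh_m\bigr).
\]
The term $\case{M}{({!_mx}\Rightarrow N)}$ denotes $\sem N$, transported along \eqref{eq:ext} and composed with $\sem M$. The other rules have their usual interpretation in a linear/non-linear model~\cite{Benton,Barber}, with $\C$ the inverse of $\sem A\to\sem{\neg\neg A}$. In every rule, $\Delta$ is shared among the premises through the commutative comonoid $F\sem\Delta$.
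\end{definition}

\begin{lemma}[Soundness of the model]\label{lem:sound}
The interpretation validates the equations of Figure~\ref{fig:target}.
\end{lemma}

The only new point is that substitution commutes with the shifts. The proof is in Appendix~\ref{app:sound}.

\begin{lemma}[Read-back]\label{lem:read}
For a source substitution $\sigma:\Gamma\to\Delta$, define $\rho_\sigma\in\sem{\tr\Delta}(\Gamma)$ by $\rho_\sigma(x,s)=\sigma(x)$. If $\Delta\vdash M:A$, then $\tr M^\flat(\rho_\sigma)=M\sigma$ in $\Tm_A(\Gamma)$.
\end{lemma}
\begin{proof}
We induct on $M$, for all $\sigma$. Variables, constants, pairs, projections and $\langle\rangle$ are immediate. For binders, note that weakening $\rho_\sigma$ and pairing it with a fresh variable $x$ gives $\rho_{\sigma'}$, where $\sigma'$ extends $\sigma$ by $x\mapsto x$.

Under $G(FV\lo Y)\cong(GY)^V$, translated abstraction and application denote currying and evaluation in $\mathbf V$. Under the isomorphism of Lemma~\ref{lem:types}, evaluation is source application, and the currying of $g$ sends $\rho$ to $\lambda x.\,g(\rho,x)$. This settles both cases.

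For a constructor we have $\tr{c_iM}^\flat(\rho_\sigma)=c_i\bigl(\tr M^\flat(\sh_{m_i}\rho_\sigma)\bigr)$. The family $\sh_{m_i}\rho_\sigma$ is the one associated with the restriction $\sigma:\Gamma^{m_i}\to\Delta^{m_i}$, so the induction hypothesis applies.

Finally, let $M=L\cs(x_i.N_i)_i$. The maps $\tr{N_i}^\flat$ together form a map $g:\sem{\tr\Delta}\times\coprod_iV_i\to\Tm_A$. By Fact~\ref{fact:kock}, the first component of the denotation of $w\cs(x_i.\tr{N_i})_i$ corresponds to a homomorphism $\Tm_P\to\Tm_A^{\sem{\tr\Delta}}$. It extends $g$, so it is the transpose of $g^\#$. The induction hypothesis, $(\eta_P)$ and linearity now give
\begin{align*}
\tr M^\flat(\rho_\sigma)&=g^\#(\rho_\sigma,L\sigma)=g^\#\bigl(\rho_\sigma,\ L\sigma\cs(x_i.c_ix_i)_i\bigr)\\
&=L\sigma\cs(x_i.\,g(\rho_\sigma,x_i))_i=L\sigma\cs(x_i.N_i\sigma)_i .\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Faithfulness]\label{thm:faithful}
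Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$. If $\tr M=\tr N$, then $M=N$.
\end{theorem}
\begin{proof}
The presheaf $\sem\emptyset$ is terminal, and its members come from empty substitutions. So Lemma~\ref{lem:read} shows that the model validates the closed equations of the translated theory. Together with Lemma~\ref{lem:sound}, this shows that equal target terms have equal denotations. Hence $M=\tr M^\flat(\rho_{\id})=\tr N^\flat(\rho_{\id})=N$.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Translations of modal logic into linear logic}

The translation for IS4 and the calculus $\lambda^{\boxdot}$ are due to Fukuda and Yoshimizu~\cite{FY}. Before them, Schellinx~\cite{SchModal} gave a reduction-preserving translation of classical S4 into linear logic with two ordered exponentials, a case of the multicolored logic of Danos, Joinet and Schellinx~\cite{DJS}. Adjoint logic~\cite{JRPP} and the framework of Licata, Shulman and Riley~\cite{LSR} accommodate both S4 and linear modalities. More recently, Liepelt, Marshall and Orchard~\cite{LMO} proved soundness theorems for translations between graded calculi with and without a linear base. We know of no earlier full completeness theorem for a modal Girard translation, and of no earlier form of Theorem~\ref{thm:nogo}.

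The calculi of Example~\ref{ex:logics} are those of Pfenning and Davies~\cite{PD} and Kavvos~\cite{Kavvos}. Our shift is a version of the left division of contexts used by Nuyts and Devriese~\cite{ND}, and it plays the role of the locks of multimodal type theory~\cite{KG}. The equations of Figure~\ref{fig:source} follow the call-by-name laws studied by Levy~\cite{Levy}, with commutativity added.

\subsection{Full completeness and conservativity}

The closest result to Theorem~\ref{thm:main} is Hasegawa's~\cite{HasGirard}, for the simply typed $\lambda$-calculus and an intuitionistic target. The use of logical predicates for fullness comes from that paper. Pairs of predicates on terms and continuations are a syntactic form of double glueing~\cite{HasGlue,HS}, and closure under case analysis is related to the Grothendieck logical relations of Fiore and Simpson~\cite{FS}. Presheaf embeddings were used for calculi of effects by Power~\cite{Power} and by Egger, M{\o}gelberg and Simpson~\cite{EMS}. Section~\ref{sec:faithful} follows this idea, with modal elimination in the role of the effect.

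For classical targets, Schellinx~\cite{SchObs} showed that the non-modal Girard translation is conservative, although classical linear logic with $\lo$ and $0$ is not conservative over its intuitionistic counterpart. Shulman~\cite{Shulman} proved conservativity at the level of proofs for the multiplicative-additive fragments without $0$ and $\top$. Theorem~\ref{thm:main} implies that, on translated judgments, intuitionistic and classical linear proofs are in bijection even when both units and all the exponentials are present.

\section{Conclusion}\label{sec:conclusion}

We have shown that the modal Girard translation neither adds proofs nor identifies them. This holds for every preordered monoid of necessity modalities, for every theory, and for intuitionistic and classical targets alike. We have also shown that two independent modalities cannot support a sound and conservative extension of Girard's clauses to IS4.

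Two questions are left open. The first is whether the theorem extends to the possibility modality, whose elimination rule restricts both the context and the conclusion and so is not a case operation in our sense. The second is whether Theorem~\ref{thm:nogo} survives when the clauses for atoms and implication may also vary.

\appendix
\section{Appendix}

\subsection{Impossibility for independent modalities}\label{app:nogo}

We use the cut-elimination theorem for intuitionistic linear logic with subexponentials~\cite{DJS,Chaudhuri}. It applies to a preordered family of modalities in which those admitting weakening and contraction form an upward closed set, and in which the right rule for a modality requires every hypothesis to carry a modality at least as strong. By the subformula property, each such logic is conservative over its fragments. In particular, Theorem~\ref{thm:nogo} covers the naive system of~\cite{FY}.

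\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Choose distinct atoms $p,q,r_0,r_1,\dots$ not occurring in $\Phi$, and put
\[
D_0=p,\qquad D_{k+1}=r_k\supset\Box((D_k\supset r_k)\supset r_k).
\]
By induction, IS4 proves $\Box p\supset D_k$ for every $k$. No $D_n$ is a theorem of classical S4. Indeed, take worlds $0,\dots,n$, let $i$ see $j$ when $j\le i$, let $p$ be false everywhere, and let $r_k$ be true only at $k+1$. Then $D_k$ is false at $k$, by induction. We show that some $D_n^\Phi$ is provable.

\medskip\noindent\emph{Step 1: an algebra of sequences.}
For $\mathrm{ILL}^{\Box}$, let $\sharp A$ mean $A$. For $\mathrm{ILL}^{\Box}_{\mathrm{wc}}$, conservatively add a third exponential $\sharp$, weaker than both `$!$' and $\Box$. Let $H$ be the Lindenbaum algebra, ordered by derivability. In both cases $\sharp a\le a$. Moreover, $w\le a$ implies $w\le\sharp a$ whenever $w$ is a tensor product of elements of the forms $\sharp b$, $!b$ and $\Box b$.

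Give $H^{\mathbb N}$ the pointwise order and the pointwise non-modal operations, and put
\begin{align*}
(\Box x)_{2i}&=\sharp(x_{2i}\with\Box x_{2i+1}),&(\Box x)_{2i+1}&=\Box x_{2i+1},\\
(!x)_{2i}&={!x_{2i}},&(!x)_{2i+1}&={!(x_{2i+1}\with x_{2i+2})}.
\end{align*}
Then
\begin{equation}\label{eq:ahead}
(\Box x)_{2i}\le(\Box x)_{2i+1},\qquad (!x)_{2i+1}\le(!x)_{2i+2}.
\end{equation}

We check that $H^{\mathbb N}$ validates the rules of the target. The left rules for the modalities, and the required weakening and contraction rules, hold in each component. For the right rules, let $w\le x$. If $w$ is a tensor product of sequences $\Box y$, then $w_{2i}\le w_{2i+1}\le\Box x_{2i+1}$ by \eqref{eq:ahead}. Hence $w_{2i}\le\sharp(x_{2i}\with\Box x_{2i+1})$, and so $w\le\Box x$. If $w$ is a tensor product of sequences $!y$, then $w_{2i+1}\le x_{2i+1}\with x_{2i+2}$ by \eqref{eq:ahead}. Promotion in each component gives $w\le{!x}$.

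Thus every provable formula has value at least $1$ under every valuation in $H^{\mathbb N}$. Since $\sharp(a\with\Box a)=\Box a$ and ${!(a\with a)}={!a}$, the constant sequences form a subalgebra, which we identify with $H$. The $j$th component of any operation depends only on components $j$ and $j+1$ of its arguments. Let $\varphi:H^{\mathbb N}\to H^{\mathbb N}$ be the function defined by $\Phi$, with its other atoms read as constant sequences.

\medskip\noindent\emph{Step 2: monotonicity.}
If $1\le z$, then ${!z}=1$ and $z={!z}\lo z$. Soundness for $\Box(p\supset p)$ therefore gives $1\le\varphi(z)$. Applying this to $z={!x}\lo y$, and using soundness for $\Box(p\supset q)\supset\Box p\supset\Box q$, we obtain
\begin{equation}\label{eq:mono}
{!x}\le y\quad\Longrightarrow\quad{!\varphi(x)}\le\varphi(y).
\end{equation}
Define
\[
\chi_k(g)={!(g\lo r_k)}\lo r_k,\qquad \psi_k(g)={!\bigl({!r_k}\lo\varphi(\chi_k(g))\bigr)},
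\]
so that ${!D_{k+1}^\Phi}=\psi_k(!D_k^\Phi)$, whatever the value of $p$. The function $\chi_k$ is monotone. So is $\psi_k$: if $g\le g'$, then promotion and \eqref{eq:mono} give
\[
\psi_k(g)\otimes{!r_k}\le{!\varphi(\chi_k(g))}\le\varphi(\chi_k(g')),
\]
and currying and promotion give $\psi_k(g)\le\psi_k(g')$.

\medskip\noindent\emph{Step 3: changing the value of $p$.}
Choose $n\ge1$ such that $\varphi(x)_0$ depends only on the $x_j$ with $j<2n$. Let $v_j={!p}\lo p$ for $j<2n$, and $v_j=p$ otherwise. Put
\[
g^0={!v},\quad g^{k+1}=\psi_k(g^k),\qquad h^0={!p},\quad h^{k+1}=\psi_k(h^k).
\]
The sequence $h^k$ is constant, with value $!D_k^\Phi$. Since $v\ge p$, Step 2 gives $g^k\ge h^k$. By the choice of $n$, we have $\varphi(v)_0=\varphi({!p}\lo p)_0\ge1$. Soundness for $\Box p\supset D_n$, with $p$ evaluated at $v$, gives ${!\varphi(v)}\le g^n$ after promotion. Hence
\begin{equation}\label{eq:root}
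1\le g^n_0 .
\end{equation}

\medskip\noindent\emph{Step 4: the change has no effect at component $0$.}
We prove by induction on $k\le n$ that $g^k_j=h^k_j$ for all $j\ge2(n-k)$. This is clear for $k=0$. Assume it for some $k<n$, and write $2(n-k)=2i+2$. Since $g^k$ has the form $!y$, \eqref{eq:ahead} gives
\[
h^k_{2i+1}\le g^k_{2i+1}\le g^k_{2i+2}=h^k_{2i+2}=h^k_{2i+1}.
\]
So $g^k$ and $h^k$ agree above $2i$, and therefore so do $g^{k+1}$ and $h^{k+1}$.

It remains to treat component $2i$. Write $r=r_k$. For $a,b\in H$, let $a\sim b$ mean that ${!r}\otimes a\le b$ and ${!r}\otimes b\le a$. By weakening, contraction and promotion, $\sim$ is a congruence for the non-modal operations, for `$!$' and for $\sharp$. Moreover, $a\sim b$ implies ${!r}\lo a={!r}\lo b$.

For sequences, let $x\approx x'$ mean that $x_{2i}\sim x'_{2i}$ and $x_j=x'_j$ for all $j>2i$. Every operation of $H^{\mathbb N}$ preserves $\approx$, because the operation $\Box$ of $H$ is applied only to odd components.

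If $a\le1$, then ${!r}\le{!(a\lo r)}\le1$. Hence ${!(a\lo r)}\sim1$, and so ${!(a\lo r)}\lo r\sim r$. Applying this to $g^k_{2i}$ and $h^k_{2i}$ gives $\chi_k(g^k)\approx\chi_k(h^k)$. It follows that $\varphi(\chi_k(g^k))_{2i}\sim\varphi(\chi_k(h^k))_{2i}$, and hence $g^{k+1}_{2i}=h^{k+1}_{2i}$. This completes the induction.

Taking $k=n$ and using \eqref{eq:root}, we obtain $1\le h^n_0={!D_n^\Phi}$ in $H$. So $D_n^\Phi$ is provable.
\end{proof}

\subsection{Soundness of the model}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
For fixed $\Delta$, terms denote morphisms of the co-Kleisli category of the comonad $F\sem\Delta\otimes-$ on $\mathbf K$. This category inherits from $\mathbf K$ the symmetric monoidal closed structure, the finite products and coproducts, and the dualizing object. Precomposition with $Ff$, for $f:\sem{\Delta'}\to\sem\Delta$, preserves all this structure. By induction on terms, substitution for a linear variable is composition; promotion contributes no case, since it has no linear variables. The equations other than $(\beta_+)$ and $(\eta_+)$ for $!_m$ are therefore the laws of this structure, as in the ungraded case.

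We turn to graded variables. If $\Delta'\ext\Delta$, there is a projection $\sem{\Delta'}\to\sem\Delta$, and these projections commute with the maps $\sh_m$. By induction on terms, weakening is precomposition with the projection.

For a target substitution $\theta:\Delta'\to\Delta$, define $\sem\theta:\sem{\Delta'}\to\sem\Delta$ by
\[
\sem\theta(\rho)(x,s)=\theta(x)^\flat(\sh_s\rho),
\]
where $\theta(x)$ is typed in $\Delta'^{\,s}$. This family satisfies the restriction condition. Indeed, for $s'\le s$, restricting $\sh_s\rho$ along $\Gamma^{s'}\to\Gamma^s$ gives the family $(x',t)\mapsto\rho(x',s't)$. This is the projection of $\sh_{s'}\rho$ to $\sem{\Delta'^{\,s}}$, so naturality of $\theta(x)^\flat$ and the statement on weakening apply.

From $\sh_s(\sh_m\rho)=\sh_{ms}\rho$ we get
\[
\sh_m(\sem\theta\rho)=\sem{\theta^m}(\sh_m\rho),
\]
where $\theta^m:\Delta'^{\,m}\to\Delta^m$ is the restriction of $\theta$. Induction on $M$ now gives
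\[
\sem{M\theta}=\sem M\circ(F\sem\theta\otimes\id).
\]
A graded variable uses $\sh_e=\id$, and promotion uses the preceding identity. Elimination of $!_m$ uses the fact that extending $\theta$ by $x\mapsto x$ denotes $\sem\theta\times\id$ under \eqref{eq:ext}. The other cases hold because precomposition preserves the structure.

For $(\beta_+)$, put $f=R_m(M^\flat)\circ\sh_m$. The term $\case{!_mM}{({!_mx}\Rightarrow N)}$ denotes $\sem N\circ(F\langle\id,f\rangle\otimes\id)$. Since $\langle\id,f\rangle$ is the denotation of the substitution $[x:=M]$, this equals $\sem{N[x:=M]}$.

For $(\eta_+)$, note that $x^\flat(\sh_m\rho)=\rho(x,m)$. So $!_mx$ denotes $F$ applied to the second projection in \eqref{eq:ext}. Hence $\sem{N[z:={!_mx}]}$ is $\sem N$ transported along \eqref{eq:ext}. Case analysis on $M$ transports it back and composes with $\sem M$, which gives $\sem{N[z:=M]}$.
\end{proof}

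\end{document}
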